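\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pv}{p.v.}

\begin{document}
\title{Global Dynamics of a Non-local Burgers Equation: the unsigned case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the non-local Burgers equation
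\[
u_t-u|\n|u+|\n|(u^2)=0
\]
on the torus of dimension $d\le3$, for finite energy data of arbitrary sign. Its natural regularizations converge along subsequences to global, energy conserving entropy solutions. Every entropy solution that does not start from a non-positive constant becomes positive and smooth in finite time. It changes sign at most once at each point and is analytic in space outside a closed null set. For generic smooth data that take a negative value, blowup is instantaneous and we identify it: the regularizations jump from $u_0$ to $|u_0|$, and converge to the unique solution issued from $|u_0|$.
\end{abstract}

\keywords{non-local Burgers equation, forward-backward parabolic equations, entropy solutions, partial regularity, De Giorgi method}
\subjclass[2020]{35K55, 35R09, 35R25, 35B65}
\maketitle

\section{Introduction}

The Euler equation is quadratic, non-local and reversible, and it conserves energy. Scalar models with these four features offer a place to ask what becomes of a flow once it has formed a singularity. In this paper we consider one such model, the non-local Burgers equation
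\begin{equation}\label{e:main}
u_t=\mathcal N(u):=u|\n|u-|\n|(u^2),\qquad x\in\T^d=(\R/2\pi\mathbb Z)^d .
\end{equation}
It was introduced by Imbert, Shvydkoy and Vigneron \cite{isv} as the inviscid version of a model of Lemari\'e-Rieusset for the Navier-Stokes equations. We assume $d\le3$ throughout. If $K(z)\simeq|z|^{-d-1}$ is the periodic kernel of $|\n|=(-\Delta)^{1/2}$, then
\begin{equation}\label{e:int}
\mathcal N(u)=\pv\int K(x-y)\,u(y)\big(u(y)-u(x)\big)\,dy=\tfrac12\Gamma(u)-\tfrac12|\n|(u^2),
\end{equation}
where $\Gamma(u)=\int K(x-y)(u(y)-u(x))^2dy$. We recall from \cite{isv} four properties of smooth solutions.
\begin{itemize}
\item[(E)] The energy $\int u^2$ is constant.
\item[(ML)] The momentum increases: $\frac d{dt}\int u=\|u\|_{\dot H^{1/2}}^2$.
\item[(TR)] The function $-u(x,-t)$ is also a solution.
\item[(SI)] So is $\lambda u(rx,\lambda rt)$ for $\lambda,r>0$, on a rescaled torus.
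\end{itemize}
The principal part of the linearized equation is $\p_t+u|\n|$. The model is therefore forward parabolic where $u>0$ and backward parabolic where $u<0$.

\bigskip
For bounded data with a positive lower bound, global solutions exist and are smooth for $t>0$. This was proved in \cite{isv} with the help of the Schauder estimates of Imbert, Jin and Shvydkoy \cite{ijs}, and extended to other nonlinearities by Tan and Vigneron \cite{tv}. For data that take negative values we know of only two results, both in \cite{isv}: local existence for analytic data, and examples of blowup obtained from (TR).

The unsigned regime is singled out in \cite{isv} as the most interesting and the most difficult one, and three questions emerge there. Do negative data blow up instantaneously? Does a mostly positive solution absorb its negative part and live forever, as the simulations suggest? Does the flow connect a negative constant state to a positive one? In \cite{tv} it is suggested that the instabilities are transient, at least when the mean is positive. Our aim is to answer these questions. Here is a summary; the full statements are Theorems \ref{t:exist}, \ref{t:pos}, \ref{t:reg} and \ref{t:flip}. We write $M^2$ for the mean of $u_0^2$ and $\bar u_0$ for the mean of $u_0$.

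\medskip\noindent{\bf Entropy solutions.}
The laws (E) and (ML) belong to an infinite family of entropy inequalities, which hold regardless of the sign of $u$. We use them to define entropy solutions. Bounded weak solutions are entropy solutions. For every $u_0\in L^2$, both the smoothed kernel approximation of \cite{isv} and the time-continuous version of its numerical scheme converge, along subsequences, to entropy solutions defined for all $t\in\R$. These conserve energy, locally and globally.

\smallskip\noindent{\bf Positivity in finite time.}
Unless $u_0$ is a non-positive constant, every entropy solution is positive and smooth after the time
\[
\frac1M\Big(C+\frac12\log_+\frac{M-\bar u_0}{M+\bar u_0}\Big),
\]
and tends to $M$ exponentially. No smallness and no sign condition on the mean are needed. For non-constant data, every limit of the approximations connects $-M$ to $M$, and takes both signs during a time at most $C/M$.

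\smallskip\noindent{\bf Partial regularity.}
A non-zero entropy solution is negative before a crossing time $\tau(x)$ and positive after it. Outside a closed set of measure zero it is real-analytic in $x$ and solves \eqref{e:main} pointwise.

\smallskip\noindent{\bf Instantaneous blowup and selection.}
A solution can stay negative for a positive time only where $u_0$ is real-analytic. Elsewhere, for bounded data, it jumps from $u_0$ to $|u_0|$ at $t=0$. Thus generic smooth data with a negative value admit no bounded weak solution on any time interval. For the same data the entropy solution is unique, and the whole family of approximations converges to the classical solution issued from $|u_0|$.

\bigskip
Families of entropy inequalities for forward-backward equations go back to Plotnikov \cite{plot}, and non-existence by backward smoothing is familiar from the Perona-Malik equation \cite{kich}. The difficulty here is that a solution is a priori unbounded, its two phases may be mixed at all scales, and they interact at a distance. Moreover the energy flux is cubic, while (E) and (ML) only control $u$ in $L^{8/3}_{x,t}$ when $d=3$. Both problems are solved by the choice of entropies. Some of them let us run De Giorgi's method through the backward region. Others give a dissipation which grows with $|u|$ and makes the flux subcritical. The resulting regularity criterion is in the spirit of \cite{ckn}.

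The sections follow the order of the summary. We write $|\cdot|_p$ for the $L^p(\T^d)$ norm, $[f]^2=\frac12\iint K(f(y)-f(x))^2=\|f\|^2_{\dot H^{1/2}}$, $\br a=1+|a|$, and $\Pi_J$ for the projection onto an interval $J$. In double integrals, $K=K(x-y)$ and
\[
a=u(x,t),\qquad b=u(y,t),\qquad \mu=\min(\br a,\br b).
\]
We fix $\theta=\frac{19}{20}$.

\section{Entropy solutions}

\subsection{A family of entropies}

Let $\psi:\R\to\R$ be Lipschitz and $\eta'=\psi$. Multiplying \eqref{e:int} by $\f\psi(u)$ and exchanging $x$ and $y$, we find for smooth solutions
\begin{equation}\label{e:ident}
\frac d{dt}\int\f\,\eta(u)+\frac12\iint KP_\psi[\f]=\int\eta(u)\,\p_t\f,
\end{equation}
where
\[
P_\psi[\f]=(b-a)\big(\f(y)\,a\psi(b)-\f(x)\,b\psi(a)\big).
\]
Write $\psi(a)=-a\,g(1/a)$. For distinct non-zero $a,b$,
\[
D_\psi:=P_\psi[1]=\kappa\,(b-a)^2,\qquad \kappa=\frac{g(1/a)-g(1/b)}{1/a-1/b}.
\]
We call $\psi$ \emph{admissible} if it is Lipschitz and $g$ is non-decreasing on $\R\setminus\{0\}$. Then $D_\psi\ge0$ for all real $a,b$. One may think of $1/u$ as an inverse temperature, with energy flowing from small values of $1/u$ to large ones. The main examples are the following.

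\smallskip
(a) The functions $\psi=\pm a$ give (E), and $\psi=-1$ gives (ML).

\smallskip
(b) For $0\le j\le k\le\infty$ let $\psi_{j,k}(a)=a-\Pi_{[j,k]}a$, so that $\eta=\frac12\dist(a,[j,k])^2$. Its function $g_{j,k}(\beta)$ equals $k\beta-1$ on $(0,1/k)$, zero on $[1/k,1/j]$, and $j\beta-1$ elsewhere. With $\psi=\psi_{j,k}$, $\Pi=\Pi_{[j,k]}$ and $a<b$, we have
\[
a\psi(b)-b\psi(a)=(\Pi a)\psi(b)-(\Pi b)\psi(a)\ge j\big(\psi(b)-\psi(a)\big),
\]
because either $\Pi a=\Pi b$ or $\psi(a)\le0\le\psi(b)$. Hence, even for negative $a$ and $b$,
\begin{equation}\label{e:interval}
D_{\psi_{j,k}}\ge j\big(\psi_{j,k}(b)-\psi_{j,k}(a)\big)^2.
\end{equation}

\smallskip
(c) Let $\psi_*(a)=-\br a^\theta$. Then $g_*(\beta)=\beta\br{1/\beta}^\theta$ is odd, continuous at $0$, and
\begin{equation}\label{e:gstar}
g_*'(\beta)\ge(1-\theta)\br{1/\beta}^\theta,\qquad\text{so that}\qquad\kappa\ge(1-\theta)\mu^\theta.
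\end{equation}

The next lemma gives the cost of localizing an entropy. Set
\[
E_\psi=\frac{ab\,\psi(a)\psi(b)}{\kappa}\in(0,\infty]\quad\text{if $a\ne b$ and $ab\,\psi(a)\psi(b)>0$},\qquad E_\psi=0\quad\text{otherwise}.
\]

\begin{lemma}\label{l:loc}
If $\psi$ is admissible and $\phi\ge0$, then
\[
P_\psi[\phi^2]\ge\tfrac12\min(\phi(x),\phi(y))^2D_\psi-2(\phi(x)-\phi(y))^2E_\psi .
\]
\end{lemma}
\begin{proof}
Let $a\ne b$, $X=a\psi(b)$ and $Y=b\psi(a)$. If $XY\le0$, then $(b-a)X$ and $-(b-a)Y$ are non-negative with sum $D_\psi$, and the claim is clear. If $XY>0$, then $X-Y=\kappa(b-a)$ gives
\[
\kappa P_\psi[\phi^2]=(\phi(y)X-\phi(x)Y)^2-XY(\phi(x)-\phi(y))^2 .
\]
The first square is at least $\frac12\min(\phi(x),\phi(y))^2(X-Y)^2-\min(X^2,Y^2)(\phi(x)-\phi(y))^2$, and $\min(X^2,Y^2)\le XY$.
\end{proof}

\subsection{The notion of solution}

Let
\[
S=\mu^\theta(b-a)^2,\qquad R=\br a^2\br b^2\mu^{-\theta}.
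\]
We split $P_\psi[\f]$ into a dissipation and a flux:
\begin{equation}\label{e:split}
P_\psi[\f]=\f(y)D_\psi+(\f(y)-\f(x))(b-a)\,b\psi(a).
\end{equation}
The flux is bounded by $C|x-y|\sqrt{SR}$. For an even kernel $W\ge0$, Young's inequality gives
\begin{equation}\label{e:young}
\iint W(x-y)R\le2\int\br u^2\,\big(W*\br u^{21/20}\big)\le2\,|W|_{40/29}\,|\br u|_{8/3}^2\,|\br u|_2^{21/20}.
\end{equation}
Since $d\le3$, we have $H^{1/2}\subset L^3$, and $|z|^{1-d}\in L^q_{loc}$ for all $q<3/2$. The flux is therefore absolutely integrable in the class below.

\begin{definition}
Let $I$ be an open interval. A function $u\in L^\infty(I;L^2)$ is an \emph{entropy solution} if $\iint KS$ is integrable on bounded subintervals of $I$, and
\begin{equation}\label{e:ent}
\frac12\int_I\iint KP_\psi[\f]\le\int_I\int\eta(u)\,\p_t\f
\end{equation}
for all admissible $\psi$ and all $0\le\f\in C_c^\infty(\T^d\times I)$. If $I=(0,T)$, we say that $u$ has \emph{data} $u_0$ if this holds for $0\le\f\in C_c^\infty(\T^d\times[0,T))$, with $\int\eta(u_0)\f(\cdot,0)$ added on the right.
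\end{definition}

In other words, \eqref{e:ident} holds with $\le$. It can be integrated between Lebesgue points of $t\mapsto u(t)\in L^2$, and statements about $u(t)$ refer to such times. Taking $\psi=\pm a$ shows that energy is conserved, locally and globally. Taking $\psi=-1$ shows that $u_t-\mathcal N(u)$ is a non-negative measure. The class is invariant under (SI). It is also invariant under (TR), since $\psi(-a)$ corresponds to $-g(-\beta)$ and is admissible whenever $\psi$ is.

As in \cite{isv}, a \emph{bounded weak solution} is a distributional solution $u\in L^\infty(\T^d\times(0,T))\cap L^2(0,T;H^{1/2})$ such that $u(t)\rightharpoonup u_0$ as $t\to0$. It is an entropy solution with data $u_0$. Indeed, apply the chain rule to the spatial mollification $\varrho_\e*u$. This amounts to testing the equation with $\varrho_\e*(\f\psi(\varrho_\e*u))$, which tends to $\f\psi(u)$ boundedly in measure and weakly in $L^2H^{1/2}$. As $\Gamma(u)\in L^1$ and $|\n|(u^2)\in L^2H^{-1/2}$, we obtain \eqref{e:ident} in the limit.

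\subsection{Convergence of the regularizations}

For $0<\delta\le1$ let $K_\delta(x,y)$ be symmetric measurable kernels such that
\[
K_\delta(x,y)\simeq(\delta+|x-y|)^{-d-1},\qquad K_\delta(x,y)\to K(x-y)\ \text{ for $x\neq y$, as }\delta\to0.
\]
Let $u_0^\delta\to u_0$ in $L^2$, and consider
\begin{equation}\label{e:approx}
\p_tu^\delta=\int K_\delta(x,y)\,u^\delta(y)\big(u^\delta(y)-u^\delta(x)\big)\,dy,\qquad u^\delta(0)=u_0^\delta .
\end{equation}
This covers the regularization used in \cite{isv}. It also covers the semi-discrete scheme on a grid of mesh $\delta$, by taking kernels and data that are constant on cells. The right-hand side is a bounded quadratic map of $L^2$, and \eqref{e:ident} holds with $K_\delta$ in place of $K$. So the energy is conserved and $u^\delta$ exists for all $t\in\R$.

\begin{theorem}[Global entropy solutions]\label{t:exist}
Every sequence $\delta\to0$ has a subsequence along which $u^\delta$ converges in $L^2_{loc}(\R;L^2)$ to an entropy solution $u$ on $\R$. On $(0,\infty)$, the solutions $u(t)$ and $-u(-t)$ have data $u_0$ and $-u_0$.
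\end{theorem}
\begin{proof}
\emph{Step 1: Compactness.} Let $Y_\delta(t)=\iint K_\delta S$, computed on $u^\delta$. The entropy $\psi_*$ has a primitive bounded by $\br a^2$, so \eqref{e:ident} and \eqref{e:gstar} give $\int_\R Y_\delta\le C$. Write $u^\delta=v+h$, where $v$ contains the frequencies $|\xi|\le1/\delta$. Since $\int(1-\cos\xi\cdot z)(\delta+|z|)^{-d-1}dz\gtrsim\min(|\xi|,1/\delta)$, we have
\begin{equation}\label{e:freq}
[v]^2+\delta^{-1}|h|_2^2\lesssim Y_\delta .
\end{equation}
By \eqref{e:split} with $\psi=-1$, for a fixed smooth $\f(x)\ge0$,
\begin{equation}\label{e:bv}
-CY_\delta^{1/2}\le\frac d{dt}\int\f u^\delta\le C\big(Y_\delta+Y_\delta^{1/2}\big).
\end{equation}
Each Fourier coefficient is thus bounded in $BV_{loc}(\R)$. Helly's theorem and \eqref{e:freq} give a subsequence that converges in $L^2_{loc}(\R;L^2)$, almost everywhere, and in $L^2$ for almost every $t$.

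\step{Step 2: Limit.} Fatou's lemma applies to $K_\delta S$ and to the dissipation in \eqref{e:split}. The part of the flux with $|x-y|>\e$ converges, because it grows at most quadratically in each of $a$ and $b$. For the remaining part let $W(z)=(\delta+|z|)^{1-d}\mathbf 1_{|z|<\e}$, and insert $\br{u^\delta}^2\le2\br v^2+2h^2$ in the middle term of \eqref{e:young}:
\[
\iint WR\lesssim|W|_{40/29}|\br v|_{8/3}^2+|W|_{40/19}|h|_2^2\lesssim(1+Y_\delta)\big(|W|_{40/29}+\delta^{17/40}\big).
\]
Here $|W|_{40/29}\to0$ as $\e\to0$, uniformly in $\delta$. By Cauchy-Schwarz, this part of the flux vanishes when $\delta\to0$ and then $\e\to0$. So \eqref{e:ent} holds, with the initial terms.
\end{proof}

\begin{remark}\label{r:abs}
An admissible $\psi$ satisfies $\psi(s)+\psi(-s)\le0$, hence $\eta(|a|)\le\eta(a)$. A solution with data $|u_0|$ therefore also has data $u_0$. The point of Theorem \ref{t:exist} is thus not bare existence. It is that the results below, which hold for \emph{all} entropy solutions, describe every limit of \eqref{e:approx}.
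\end{remark}

\section{Positivity in finite time and long-time behavior}

\begin{theorem}[Positivity in finite time]\label{t:pos}
Let $u$ be an entropy solution on $(0,\infty)$ with data $u_0\in L^2$, where $u_0$ is not a non-positive constant. The following holds with constants that depend only on $d$.
\begin{itemize}
\item[(i)] Let $\omega=\big(\frac{M-\bar u_0}{M+\bar u_0}\big)^{1/2}$. For $Mt>C+\log_+\omega$,
\[
|u(t)-M|_\infty\le CM\omega\,e^{-Mt}\le M/2 .
\]
\item[(ii)] Let $\e=M^{-1}\sup_{t>0}|u_-(t)|_2$, which is at most $M^{-1}|(u_0)_-|_2$. If $\e\le c$, then
\[
u(x,t)\ge cM\min(Mt,1)\qquad\text{for }Mt>C\e^{1/(d+1)}.
\]
\end{itemize}
In both cases $u$ is a $C^\infty$ solution of \eqref{e:main} in the stated range of times.
\end{theorem}

The last assertion will follow from Theorem \ref{t:reg}, whose proof does not use this section. For the bounds we need a form of the first De Giorgi lemma of Caffarelli and Vasseur \cite{cafv}.

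\begin{lemma}\label{l:global}
Let $F\ge0$ and $f_\lambda=(F-\lambda)_+$. Suppose that $\frac d{dt}|f_\lambda|_2^2+\nu[f_\lambda]^2\le0$ on $(s,\infty)$ for $0\le\lambda\le\ell$. If $\nu T\le1$ and $\sup_{t>s}|F|_2^2\le c\,\ell^2(\nu T)^d$, then $F\le\ell$ for $t>s+T$.
\end{lemma}
\begin{proof}
We may take $\nu=\ell=1$ and $s=0$. Let $\lambda_n=1-2^{-n}$ and $U_n=\sup_{t>\lambda_nT}|f_{\lambda_n}|_2^2$. The Gagliardo-Nirenberg inequality gives $\int_{\lambda_nT}^T\int f_{\lambda_n}^{2+2/d}\lesssim U_n^{1+1/d}$. Also $f_{\lambda_{n+1}}^2\le4^{n+1}f_{\lambda_n}^{2+2/d}$. Averaging over $(\lambda_nT,\lambda_{n+1}T)$ yields $U_{n+1}\le C^{n+1}T^{-1}U_n^{1+1/d}$. So $U_n\to0$ if $U_0\le cT^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pos}]
By (SI) we take $M=1$.

\step{Step 1: Proof of (i).} The entropy $\psi=-1$ and the Poincar\'e inequality show that the mean $\bar u(t)$ satisfies $\bar u'\ge1-\bar u^2$ in distributions, with $\bar u(0^+)\ge\bar u_0$. Hence $\bar u(t)\ge\tanh(t-\log\omega)$, and
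\[
|u(t)-1|_2^2=2|\T^d|(1-\bar u(t))\le4|\T^d|\,\omega^2e^{-2t}.
\]
By \eqref{e:interval} for the intervals $[1-\lambda,1+\lambda]$, Lemma \ref{l:global} applies to $F=|u-1|$ with $\nu=T=1$ and $\ell=C\omega e^{-s}$, as soon as $\ell\le1/2$. This proves (i).

\step{Step 2: Proof of (ii).} The entropy $\psi_{0,\infty}$ shows that $|u_-(t)|_2\le|(u_0)_-|_2$. For $0\le j\le1/4$ set $\Phi(j,t)=\frac12|(j-u(t))_+|_2^2$. If $b\ge1/2$, then
\[
D_{\psi_{j,\infty}}=(b-a)\,b\,(j-a)_+\ge\tfrac12b^2(j-a)_+ .
\]
Moreover $\int_{u\ge1/2}u^2\ge\frac12|\T^d|$ if $\e\le1$, and $\inf K>0$. Thus $\p_t\Phi+c_0\p_j\Phi\le0$ in distributions, for some $0<c_0\le1/4$. Now $\Phi$ is uniformly Lipschitz in $j$, and $\Phi(0,t)\le\e^2/2$. Integrating along the lines $j-c_0t=\text{const}$, we get for $0<s\le1$
\[
|(c_0s-u(t))_+|_2\le\e\qquad\text{for }t>s .
\]
By \eqref{e:interval}, Lemma \ref{l:global} applies to $F=(c_0s-u)_+$ with $\nu=2\ell=c_0s$ and $T=s$, provided that $\e^2\le cs^{2d+2}$. It gives $u\ge c_0s/2$ for $t>2s$, which proves (ii).
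\end{proof}

\begin{corollary}[Connection of the constant states]
Let $u_0$ be non-constant, and let $u$ be any limit from Theorem \ref{t:exist}. There is a time $t_c$ such that
\[
|u(t)\mp M|_\infty\le CMe^{-M|t-t_c|}\le M/2\qquad\text{for }\pm(t-t_c)>C/M .
\]
\end{corollary}
\begin{proof}
By (i) and (TR), $\bar u$ increases from $-M$ to $M$. Let $t_c$ be the time at which it changes sign. Apply (i) from times just after $t_c$, where $\omega\le1$, and use (TR) again.
\end{proof}

\section{Partial regularity}

\begin{theorem}[Structure of entropy solutions]\label{t:reg}
Let $u\not\equiv0$ be an entropy solution on $I$. There are functions $\tau_-\le\tau_+$ from $\T^d$ to $[\inf I,\sup I]$, equal almost everywhere, with the following properties.
\begin{itemize}
\item[(i)] The sets $\Omega_+=\{t>\tau_+(x)\}$ and $\Omega_-=\{t<\tau_-(x)\}$ are open in $\T^d\times I$, and $\pm u>0$ on $\Omega_\pm$.
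\item[(ii)] On $\Omega_\pm$ the function $u$ is real-analytic in $x$, it is locally Lipschitz together with all its space derivatives, and \eqref{e:main} holds pointwise for almost every $t$.
\item[(iii)] If $T=\sup I$ is finite, then as $t\to T$, $u(t)$ converges locally uniformly on the open set $\{\tau_+<T\}$ to a positive real-analytic function. The symmetric statement holds at $\inf I$, with $\tau_-$ and a negative limit.
\end{itemize}
\end{theorem}

By (TR) it suffices to study the positive phase.

\subsection{Monotonicity of the sign}

\begin{lemma}\label{l:sign}
The set $\{u=0\}$ has measure zero, and $\p_t\sgn u\ge0$.
\end{lemma}
\begin{proof}
The function $\psi(a)=-(k-|a|)_+$ is admissible, with $g(\beta)=(k|\beta|-1)_+\sgn\beta$. Its odd primitive satisfies $|\eta|\le k^2/2$, and $-2\eta/k^2\to\sgn$ as $k\to0$. When $a=0$ we have $D_\psi=kb^2$. So \eqref{e:ent} with $\f=\f(t)$ gives $k|\{u=0\}|\,|u|_2^2\lesssim k^2$, and the first claim follows.

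If $E_\psi\ne0$, then $a$ and $b$ have the same sign and lie in $(-k,k)$, so that $\kappa=k$. Thus
\begin{equation}\label{e:tent}
E_\psi\le k^3\mathbf 1_{|a|<k}.
\end{equation}
Lemma \ref{l:loc} now gives $\iint\eta(u)\p_t\phi^2\ge-C_\phi k^3$. Divide by $k^2$ and let $k\to0$.
\end{proof}

\subsection{A local De Giorgi lemma}

In local arguments we unfold the solution on $\R^d$, where $K=c_d|z|^{-d-1}$, and use (SI) freely. Let $Q_\rho=B_\rho\times(-\rho,0)$, and let $\mathcal M$ be the Hardy-Littlewood maximal operator in $x$.

\begin{lemma}\label{l:dg}
Let $u$ be an entropy solution on $(-2,0)$, of any period. Let $F\ge0$ be a Lipschitz function of $u$, and set $f_\lambda=(F-\lambda)_+$ and $Z_\lambda=\mathbf 1_{F>\lambda}+f_\lambda^2$. Suppose that for each $\lambda\in[0,1]$ there is an admissible $\psi$, with a primitive $\eta$, such that for almost every $(x,t)\in Q_2$:
\begin{itemize}
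\item[(H1)] $A^{-1}f_\lambda^2\le\eta(u)\le Af_\lambda^2$, and $D_\psi\ge A^{-1}(f_\lambda(y)-f_\lambda(x))^2$ for $y\in B_2$;
\item[(H2)] $E_\psi\le AZ_\lambda(x)\br b^2\mu^{-\theta}$ for $y\in\R^d$, and $\|\mathcal M\br u^2\|_{L^{4/3}(Q_2)}\le A$.
\end{itemize}
There is $\e(A)>0$ such that $\iint_{Q_2}Z_0\le\e(A)$ implies $F\le1$ on $Q_1$. The same is true if {\rm(H2)} is replaced by
\begin{itemize}
\item[(H2$'$)] $E_\psi\le AZ_\lambda(x)$ for $y\in\R^d$.
\end{itemize}
\end{lemma}
\begin{proof}
Constants may depend on $A$. For $1\le\rho\le2$ let $\|\cdot\|_\rho$ be the norm of $L^4(-\rho,0;L^{15/14}(B_\rho))$, and define the finite quantity
\[
\mathcal U(\lambda,\rho)=\sup_{-\rho<t<0}\int_{B_\rho}f_\lambda^2+\int_{-\rho}^0\iint_{B_\rho\times B_\rho}K(f_\lambda(y)-f_\lambda(x))^2 .
\]

\step{Step 1: Energy inequality.} We claim that for $1\le\rho<\sigma\le2$,
\begin{equation}\label{e:cacc}
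\mathcal U(\lambda,\rho)\lesssim(\sigma-\rho)^{-4}\|Z_\lambda\|_\sigma .
\end{equation}
Take a standard cut-off $\phi$ that equals $1$ on $Q_\rho$ and vanishes outside $Q_{(\rho+\sigma)/2}$. By \eqref{e:ent}, Lemma \ref{l:loc} and (H1),
\[
\mathcal U(\lambda,\rho)\lesssim\frac1{\sigma-\rho}\iint_{Q_\sigma}f_\lambda^2+\int_{-\sigma}^0\iint K(\phi(x)-\phi(y))^2E_\psi .
\]
Under (H2$'$) the claim follows at once. Assume (H2). For pairs in $B_\sigma\times B_\sigma$ we may suppose $|b|\le|a|$ by symmetry, and then $E_\psi\lesssim Z_\lambda(x)\br b^{21/20}$. For the other pairs we may suppose $x\in B_{(\rho+\sigma)/2}$ and $y\notin B_\sigma$, and then $|x-y|\gtrsim(\sigma-\rho)\br y$. So the last integral is at most $C(\sigma-\rho)^{-4}\iint_{Q_\sigma}Z_\lambda V$, where
\[
V(x,t)=\int_{B_2}\frac{\br{u(y,t)}^{21/20}}{|x-y|^{d-1}}\,dy+\int_{\R^d}\frac{\br{u(y,t)}^2}{\br y^{d+1}}\,dy .
\]
Since $\frac{21}{20}\cdot\frac38-\frac1{15}<\frac13$, Young's inequality gives, at each time,
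\[
\|V\|_{L^{15}(B_2)}\lesssim\|\br u\|_{L^{8/3}(B_2)}^{21/20}+\inf_{B_2}\mathcal M\br u^2\lesssim\|\mathcal M\br u^2\|_{L^{4/3}(B_2)}.
\]
H\"older's inequality yields \eqref{e:cacc}.

\step{Step 2: Iteration.} The quantity $\mathcal U$ controls $f_\lambda^2$ in $L^\infty_tL^1_x\cap L^1_tL_x^{3/2}$, hence in $L_t^{9/2}L_x^{27/25}$. Both exponents exceed those of $\|\cdot\|_\rho$. So there is $\gamma\in(0,1)$ such that, for $\Sigma\subset Q_\rho$,
\[
\|f_\lambda^2\|_\rho\lesssim\mathcal U(\lambda,\rho)^{1-\gamma}\|f_\lambda^2\|_{L^1(Q_\rho)}^\gamma,\qquad\|f_\lambda^2\mathbf 1_\Sigma\|_\rho\lesssim\mathcal U(\lambda,\rho)|\Sigma|^\gamma .
\]
Let $\iint_{Q_2}Z_0\le\e\le1$. Then $\|\mathbf 1_{F>0}\|_\sigma\lesssim\e^{1/4}$, and the first bound with \eqref{e:cacc} gives
\[
\mathcal U(0,\rho)\le\tfrac12\,\mathcal U(0,\sigma)+C(\sigma-\rho)^{-4/\gamma}\e^{1/4}.
\]
Iterating along a geometric sequence of radii, as in \cite[Lemma 1.1]{gg}, we get $\mathcal U(0,\frac32)\lesssim\e^{1/4}$.

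Now let $\lambda_n=1-2^{-n}$, $\rho_n=1+2^{-n-1}$, $\mathcal U_n=\mathcal U(\lambda_n,\rho_n)$ and $\Sigma_n=Q_{\rho_n}\cap\{F>\lambda_{n+1}\}$. We have $|\Sigma_n|\lesssim4^n\mathcal U_n$, and $Z_{\lambda_{n+1}}\lesssim4^nf_{\lambda_n}^2\mathbf 1_{\Sigma_n}$ on $Q_{\rho_n}$. Hence $\mathcal U_{n+1}\le C^{n+1}\mathcal U_n^{1+\gamma}$, and $\mathcal U_n\to0$ if $\e$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{t:reg}}

Define $\Omega_+$ as the open set of points near which $u$ has a positive essential lower bound, and define $\Omega_-$ symmetrically.

\step{Step 1: Almost every point of $\{u>0\}$ lies in $\Omega_+$.}
We have $u\in L^{8/3}_{loc}$, so $\mathcal M\br u^2\in L^{4/3}_{loc}$. Let $(x_0,t_0)$ be a Lebesgue point of $u$ in $L^2$ and of $(\mathcal M\br u^2)^{4/3}$, with $u(x_0,t_0)>0$. By (SI) we may assume $u(x_0,t_0)=4$. We apply Lemma \ref{l:dg} to
\[
u_r(x,t)=u\big(x_0+rx,t_0+r(t+\tfrac12)\big),\qquad F=\dist(u_r,[3,5]).
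\]
With $j=3-\lambda$, $k=5+\lambda$ and $J=[1/k,1/j]$, choose
\[
g=g_*-g_*\circ\Pi_J .
\]
The corresponding $\psi$ is continuous, vanishes on $[j,k]$, and equals $\psi_*$ plus a linear function on each of $(-\infty,0)$, $(0,j)$ and $(k,\infty)$. So it is Lipschitz and admissible. By \eqref{e:gstar}, $g-c\,g_{j,k}$ is non-decreasing for a small absolute $c$, and it vanishes on $J$. Therefore $\psi/\psi_{j,k}\simeq1$ and $D_\psi\ge cD_{\psi_{j,k}}$. With \eqref{e:interval} this gives (H1).

If $E_\psi\ne0$, then $1/a$ and $1/b$ lie on the same side of $J$, so that $\kappa\gtrsim\mu^\theta$. Thus $E_\psi\lesssim\mathbf 1_{a\notin[j,k]}\br a^2\br b^2\mu^{-\theta}$, and $\mathbf 1_{a\notin[j,k]}\br a^2\lesssim Z_\lambda(x)$. By the choice of the point, (H2) holds uniformly as $r\to0$, and $\iint_{Q_2}Z_0\lesssim\iint_{Q_2}|u_r-4|^2\to0$. So $u_r\ge2$ on $Q_1$ for small $r$, and $(x_0,t_0)\in\Omega_+$.

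\step{Step 2: Lower bounds persist.}
Let $(x_0,t_0)\in\Omega_+$, and let $t_1\in(t_0,\sup I]$ be finite. Choose $r,m>0$ such that $u\ge m$ on $B_{2r}(x_0)\times(t_0-r,t_0)$. By Lemma \ref{l:sign}, $u>0$ on $B_{2r}(x_0)\times(t_0,t_1)$. For small $j\le m/2$ set
\[
\tilde u(x,t)=j^{-1}u(x_0+rx,t_1+rt/j),\qquad F=(2-\tilde u)_+,\qquad s=j(t_1-t_0)/r .
\]
On $B_2$, $F$ vanishes just before the time $-s$. We extend it by zero to earlier times. The proof of Lemma \ref{l:dg} is unaffected, since \eqref{e:ent} can be integrated from a time at which $F=0$ on $B_2$.

Take $\psi(a)=-(2-\lambda-|a|)_+$. It agrees with $\psi_{2-\lambda,\infty}$ for $a>0$, so \eqref{e:interval} gives (H1), and \eqref{e:tent} gives (H2$'$), with an absolute $A$. As $\iint_{Q_2}Z_0\lesssim s$, we conclude for small $j$ that $u\ge j$ on $B_r(x_0)\times(t_0,t_1)$.

It follows that $\Omega_\pm$ have the form stated in (i). They are disjoint, so $\tau_-\le\tau_+$. By Step 1 and Lemma \ref{l:sign} their union has full measure, so $\tau_-=\tau_+$ almost everywhere.

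\step{Step 3: Upper bound.}
Let $\tau_+(x_0)<t_1\le\sup I$, with $t_1$ finite. After a translation and a dilation, $(x_0,t_1)$ is the origin and $u\ge m$ on $Q_2$, with $0<m\le1$. For $N\ge1$ take $F=(u/N-1)_+$ and, with $k=(1+\lambda)N$,
\[
g(\beta)=N^{-2}\big(g_*(\Pi_{[-1,1]}(k\beta))-g_*(1)\big).
\]
Then $N^2\psi(a)$ equals $0$ on $[0,k]$, $2^{1+\theta}a$ on $[-k,0]$, and $2^\theta a-k\br{a/k}^\theta$ for $|a|\ge k$. So $\psi$ is admissible. Comparison with $N^{-2}\psi_{m,k}$ on $[m,\infty)$, as in Step 1, gives (H1) uniformly in $N$.

Let $x\in B_2$ and $E_\psi\ne0$. Then $a>k$, and $E_\psi\lesssim N^{-4}a^2b^2/\kappa$. If $|b|>k$, then $\kappa\gtrsim N^{-2}\mu^\theta$ by \eqref{e:gstar}. Otherwise $-k\le b<0$, and $\kappa\gtrsim N^{-2}|b|$. In both cases $E_\psi\lesssim N^{-2}a^2\br b^2\mu^{-\theta}$, and $N^{-2}a^2\lesssim Z_\lambda(x)$. So (H2) holds uniformly in $N$. Since $\iint_{Q_2}Z_0\to0$ as $N\to\infty$, we get $u\le2N$ on $Q_1$ for some $N$.

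\step{Step 4: H\"older continuity.}
We return to the torus. We now know that $m\le u\le2N$ on a cylinder $B\times(t_0,t_1)$ centered at $x_0$. Given a concentric ball $B'\Subset B$, take a cut-off $\chi\in C_c^\infty(B)$ equal to $1$ on $B'$, and set
\[
v=\chi u+(1-\chi)m,\qquad w=v^2,\qquad H_i(x,t)=\int_{\T^d\setminus B'}K(x-y)(u^i-v^i)(y,t)\,dy .
\]
Since $u\in L^\infty L^2$, the functions $H_1,H_2$ are real-analytic in $B'$, with local bounds that are uniform in $t$. The local energy equality says that, weakly in $B'\times(t_0,t_1)$,
\begin{equation}\label{e:w}
\p_tw=\pv\int K\,\frac{2v(x)v(y)}{v(x)+v(y)}\,\big(w(y)-w(x)\big)\,dy+2vH_2-2v^2H_1 .
\end{equation}
This is a local form of the symmetrized equation of \cite{isv}. We use the following result \cite{ccv,fk}, \cite[Theorem 1.5]{kw}. If $\mathcal K(t,x,y)$ is measurable, symmetric and comparable to $K$, then bounded weak solutions of $\p_tw=\pv\int\mathcal K(w(y)-w(x))dy$ in $Q_2$ satisfy $\|w\|_{C^\alpha(Q_1)}\lesssim\sup|w|$ for some $\alpha\in(0,1/2)$. In particular the propagator maps $L^\infty$ to $C^\alpha$ with norm $O(t^{-\alpha})$, so a bounded source can be removed by Duhamel's formula. Thus $u\in L^\infty_tC^\alpha_x$ locally in $B\times(t_0,t_1]$.

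\step{Step 5: Smoothness.}
Let $C_*^s$ denote the Zygmund spaces, $\Delta_q$ the dyadic blocks and $T_v$ the paraproduct; see \cite{bcd}. Suppose that $u\in L^\infty_tC^s_*$ locally in $B\times(t_0,t_1]$, with $s\ge\alpha$. We show that $s$ can be replaced by $s+\alpha$. After increasing $t_0$ slightly, $v\in L^\infty_tC^s_*(\T^d)$.

The identity $2ab(b-a)=\frac23(b^3-a^3)-\frac23(b-a)^3$ turns the integral in \eqref{e:w} into $-\frac23|\n|(w^{3/2})-\mathcal C$, where
\[
\mathcal C=\frac13\int K(h)\big(c_h-c_h(\cdot-h)\big)\,dh,\qquad c_h=(v(\cdot+h)-v)^3 .
\]
The tame product estimate gives $\|c_h\|_{C^s_*}\lesssim|h|^{2\alpha}$, whence
\[
|\Delta_q\mathcal C|_\infty\lesssim2^{-qs}\int|h|^{2\alpha-d-1}\min(1,2^q|h|)\,dh\lesssim2^{q(1-s-2\alpha)}.
\]
By Bony's paralinearization theorem, $\frac23w^{3/2}-T_vw\in L^\infty_tC_*^{2s}$. Let $\zeta\in C_c^\infty(B')$ and $z_q=\Delta_q(\zeta w)$. Since $v\in C^\alpha$, commuting $T_v$ with $|\n|$, $\zeta$ or $\Delta_q$ gains $\alpha$ derivatives, and so does replacing $T_v$ by $v$ on a dyadic block. Also $[\zeta,|\n|]$ has order zero. Therefore
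\[
\big|\p_tz_q+v|\n|z_q\big|_\infty\lesssim2^{q(1-s-\alpha)}.
\]
At a point where $\pm z_q=|z_q|_\infty$ we have $\pm|\n|z_q\ge c2^q|z_q|_\infty$. This is the frequency localized maximum principle of \cite{wz}. To see it, bound $K$ from below by $c2^q$ times a probability density whose spectrum misses that of $z_q$. We conclude that
\[
|z_q(t)|_\infty\lesssim e^{-cm2^q(t-t_0)}+2^{-q(s+\alpha)},
\]
which is the claim. So all space derivatives of $u$ are locally bounded in $B\times(t_0,t_1]$. By \eqref{e:w} the same is true for $u_t$, and division by $2u$ gives \eqref{e:main}.

\step{Step 6: Analyticity.}
We use Angenent's parameter trick \cite{ang}, localized as in \cite{eps}. Increase $t_0$ slightly and shift time so that $t_0=0$. Then $v,v_t\in L^\infty(0,t_1;C^k(\T^d))$ for all $k$. Take $\zeta=1$ on a ball $B''\ni x_0$, and let $A_1=\zeta H_1$ and $A_2=v_t-\mathcal N(v)+A_1v$. These functions are smooth in $x$, and $A_i=H_i$ on $B''$.

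Let $\vartheta\in C_c^\infty(B'')$ with $\vartheta(x_0)=1$. For small $\xi\in\R^d$ set $\Theta(x)=x+t\vartheta(x)\xi$. Then $V=v\circ\Theta$ solves
\begin{equation}\label{e:param}
V_t=\vartheta\,(D\Theta)^{-1}\xi\cdot\n V+V\Lambda_\xi V-\Lambda_\xi(V^2)-(A_1\circ\Theta)V+A_2\circ\Theta,\qquad V(0)=v(0),
\end{equation}
where $\Lambda_\xi f=(|\n|(f\circ\Theta^{-1}))\circ\Theta$. By Taylor expansion, $A_i\circ\Theta$ is analytic in $\xi$ with values in $L^\infty H^2$.

The operator $\Lambda_\xi:H^3\to H^2$ is analytic in $t\xi$. Indeed, $|\n|$ is the Dirichlet-to-Neumann map at $z=0$ of the Laplacian on $\T^d\times(0,1)$, with the boundary operator $\p_z+|\n|$ at $z=1$. Extend $\Theta$ to this strip by a cut-off in $z$, so that it is the identity near $z=1$. The pulled back elliptic problem has coefficients analytic in $t\xi$ and is invertible at $\xi=0$, so its inverse is analytic.

Thus \eqref{e:param} is an analytic equation for $(\xi,V)\in\R^d\times X$, where $X=L^2H^3\cap H^1H^2\subset C([0,t_1];H^{5/2})$. Its linearization in $V$ at $(0,v)$ is
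\[
f\mapsto\big(f_t+v|\n|f+2[|\n|,v]f+(A_1-|\n|v)f,\ f(0)\big).
\]
As $v\ge m$, G\aa rding's inequality and the energy method show that this is an isomorphism from $X$ onto $L^2H^2\times H^{5/2}$. The implicit function theorem gives a locally unique analytic branch of solutions. It coincides with $\xi\mapsto v\circ\Theta$, which is continuous in $X$. Evaluating at $x_0$, we find that $u(x_0+t\xi,t)$ is analytic in $\xi$ for $0<t\le t_1$. Since $t_1=\sup I$ was allowed, (ii) and (iii) follow. \qed

\section{Instantaneous blowup and selection}

Let $\mathcal A(u_0)$ be the largest open set on which $u_0$ agrees almost everywhere with a negative real-analytic function.

\begin{theorem}[The jump to $|u_0|$]\label{t:flip}
Let $u$ be an entropy solution on $(0,T)$ with data $u_0\in L^2$, $u_0\not\equiv0$.
\begin{itemize}
\item[(i)] We have $\{\tau_->0\}\subset\mathcal A(u_0)$. If $\mathcal A(u_0)=\emptyset$, then $u$ is positive and $C^\infty$ for $t>0$.
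\item[(ii)] If $u_0\in L^\infty$, then $u(t)$ converges in $L^2$ as $t\to0$. The limit is $u_0$ on $\{\tau_->0\}$ and $|u_0|$ elsewhere.
\item[(iii)] Let $\mathcal A(u_0)=\emptyset$. Suppose that $|u_0|$ is Lipschitz, or that $m\le|u_0|\le12m$ for some $m>0$. Then the entropy solution is unique, and it is the solution $U$ with data $|u_0|$. For every $t>0$,
\[
u^\delta(t)\to U(t)\quad\text{in $L^2$ as }\delta\to0 .
\]
\end{itemize}
\end{theorem}

\begin{corollary}[Instantaneous blowup]\label{c:blow}
If $\{u_0<0\}\setminus\mathcal A(u_0)$ has positive measure, then there is no bounded weak solution with data $u_0$ on any time interval. If a weak solution is continuous up to $t=0$, then $u_0$ is real-analytic on all of $\{u_0<0\}$. For $u_0$ in a residual subset of $C^\infty(\T^d)$, the set $\mathcal A(u_0)$ is empty and Theorem \ref{t:flip}{\rm(iii)} applies.
\end{corollary}
\begin{proof}
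The first claim follows from (ii). For a continuous solution $\{u_0<0\}\subset\{\tau_->0\}$, so the second follows from (i). For a rational point $x_0$ and an integer $n$, the set of $f$ with $|\p_1^kf(x_0)|\le n^{k+1}k!$ for all $k$ is closed and has empty interior in $C^\infty$. These sets cover all functions that are analytic somewhere.
\end{proof}

Analytic data do have local classical solutions \cite[Section 4]{isv}. So for everywhere negative data, analyticity is necessary and sufficient for classical solvability.

\begin{proof}[Proof of Theorem \ref{t:flip}]
\emph{Step 1: Proof of (i).} By Theorem \ref{t:reg}(iii), $u(t)$ tends to a negative analytic function $h$ on $\{\tau_->0\}$. The flux is integrable up to $t=0$. So the entropies $\psi=\pm a$ give $h^2=u_0^2$ on this set, and $\psi=-1$ gives $h\ge u_0$. Hence $u_0=h$ there. If $\mathcal A(u_0)=\emptyset$, then $u>0$ almost everywhere. We conclude by Theorem \ref{t:pos}(ii) with $\e=0$, whose proof also works on $(0,T)$.

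\step{Step 2: Energy does not move fast.} Let $u_0\in L^\infty$. We must exclude a concentration of energy as $t\to0$. We use uniformly local estimates, as Lemari\'e-Rieusset did for the Navier-Stokes equations \cite{lr}. Let $v(x,t)=u(rx,rt)$ with $r$ small, and let $v_0$ be its data. Fix a cut-off $\zeta\in C_c^\infty(B_3)$ equal to $1$ on $B_2$, and let $\zeta_z=\zeta(\cdot-z)$. For $s\le1$ set, with $S$ and $R$ computed on $v$,
\begin{gather*}
\mathcal E(s)=\sup_z\Big|\int\zeta_z^2\,(v(s)^2-v_0^2)\Big|,\qquad\mathcal S=\sup_z\int_0^s\iint_{B_2(z)\times B_2(z)}KS,\\
\mathcal R=\sup_z\int_0^s\iint_{B_3(z)\times\R^d}K\min(1,|x-y|^2)\,R .
\end{gather*}
These quantities are finite. By the local energy equality, $\mathcal E$ is continuous and $\mathcal E(0)=0$.

Suppose that $\mathcal E\le1$ on $[0,s]$. Then $v$ is bounded in $L^2$ on unit balls, and the constants below depend only on $|u_0|_\infty$ and $d$. The local form of \eqref{e:young}, with $\|f\|_{L^{8/3}}^2\lesssim\|f\|_{L^2}^{1/2}\|f\|_{H^{1/2}}^{3/2}$, gives $\mathcal R\lesssim s^{1/4}(1+\mathcal S)^{3/4}$. Next, $E_{\psi_*}\lesssim R$ by \eqref{e:gstar}. So \eqref{e:ent} with $\f=\zeta_z^2$ and Lemma \ref{l:loc} give $\mathcal S\lesssim1+\mathcal R$. Hence $\mathcal S\lesssim1$ and $\mathcal R\lesssim s^{1/4}$. The local energy equality then yields
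\[
\mathcal E(s)\lesssim(\mathcal S\mathcal R)^{1/2}+\mathcal R\lesssim s^{1/8}.
\]
By continuity this bound holds up to a time $s_0$ independent of $r$. With the mollifier $\varrho_r$ proportional to $\zeta^2(-\,\cdot/r)$, it reads
\begin{equation}\label{e:slow}
|\varrho_r*(u(t)^2-u_0^2)|_\infty\lesssim(t/r)^{1/8},\qquad t\le s_0r .
\end{equation}

\step{Step 3: Proof of (ii).} Since $[u]^2$ is integrable in time, there are $t_n\to0$ with $t_n[u(t_n)]^2\to0$. Choose $r_n\to0$ such that $t_n/r_n\to0$ and $r_n[u(t_n)]^2\to0$. We have
\[
|u^2-\varrho_r*u^2|_1\le2|u|_2\sup_{|h|\le3r}|u(\cdot+h)-u|_2\lesssim r^{1/2}[u].
\]
Together with \eqref{e:slow}, this gives $u(t_n)^2\to u_0^2$ in $L^1$, hence $|u(t_n)|\to|u_0|$ in $L^2$. Theorem \ref{t:reg} determines the sign, so $u(t_n)$ tends to the stated limit. For $\f\ge0$, the function $\int\f u(t)$ is the sum of a monotone and an absolutely continuous function. Hence $u(t)$ has a weak limit as $t\to0$. The convergence is strong because the norms agree.

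\step{Step 4: A Lipschitz solution.} Let $|u_0|$ be Lipschitz. By \cite{isv,ijs}, smooth positive data have global smooth solutions, which obey the maximum and minimum principles. Their derivatives at positive times are bounded in terms of the maximum and minimum of the data. Let $U$ be the solution with data $\varrho_\e*|u_0|+\e$. By Theorem \ref{t:pos}(ii),
\begin{equation}\label{e:lower}
U\ge m(t):=c\min(t,1),
\end{equation}
uniformly in $\e$. We bound $G=\max(1,|\n U|_\infty)$ for $t\le1$, in the manner of \cite{cv,isv}. The gradient $p=\n U$ satisfies
\[
p_t=\pv\int_{\R^d}K\big(2U(y)-U(x)\big)\big(p(y)-p(x)\big)\,dy-p\,|\n|U .
\]
Let $x$ be a point where $|p|=G$. There $\frac12|p(y)-p(x)|^2\le p(x)\cdot(p(x)-p(y))\le2G^2$. Set $r=U(x)/(4G)$ and $\mathcal D=\int_{B_r(x)}K|p(y)-p(x)|^2dy$. The factor $2U(y)-U(x)$ is at least $U(x)/2$ on $B_r(x)$, and at least $-U(x)$ elsewhere. Taylor's formula and Cauchy-Schwarz give
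\[
\big||\n|U(x)\big|\lesssim(r\mathcal D)^{1/2}+G\big(1+\log_+\tfrac1r\big).
\]
Therefore, at $x$,
\[
\tfrac12\p_t|p|^2\le-\tfrac14U(x)\mathcal D+CG^2(r\mathcal D)^{1/2}+CG^3\big(1+\log_+\tfrac1r\big)\le CG^3\big(1+\log_+\tfrac1r\big).
\]
By \eqref{e:lower}, $G'\le CG^2(1+\log G+|\log t|)$. So $G$ stays bounded for a time independent of $\e$. After that time, \eqref{e:lower} and the quoted estimates take over. Letting $\e\to0$ along a subsequence, we obtain a solution, still called $U$, which is smooth for $t>0$, satisfies \eqref{e:lower}, and has a bounded gradient on bounded time intervals. As $U_t$ is bounded in $L^2$, we have $U(t)\to|u_0|$ as $t\to0$.

\step{Step 5: Uniqueness for Lipschitz $|u_0|$.} Let $h=u-U$. By (ii), $|h(t)|_2\to0$ as $t\to0$. Use \eqref{e:ent} with $\psi=-1$ and $\f=U$, together with the equation for $U$ and the conservation of both energies:
\begin{align*}
\frac d{dt}|h|_2^2=-2\frac d{dt}\int uU\le{}&-\iint KU(x)\big(h(y)-h(x)\big)^2\\
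&+\iint Kh(x)\big(h(y)-h(x)\big)\big(U(y)-U(x)\big).
\end{align*}
For $|x-y|\le m(t)$, Young's inequality absorbs the second integral into the first, up to $C|h|_2^2$. The remaining part is at most $C(1+|\log m(t)|)|h|_2^2$. This rate is integrable at $t=0$, so $h=0$.

\step{Step 6: Uniqueness when $m\le|u_0|\le12m$.} Let $u_1,u_2$ be two entropy solutions. They are smooth for $t>0$. By (ii) and the entropy $\psi_{m,12m}$, they take values in $[m,12m]$. We show that the $L^3$ norm of $h=u_1-u_2$ does not increase. For the local porous medium equation, a contraction of this type was found in \cite{cjm}. Let $V=(u_1+u_2)/2$, $p=h(x)$ and $q=h(y)$. Then $h_t=\pv\int K\big((2V(y)-V(x))q-V(y)p\big)dy$, and
\[
\frac23\frac d{dt}|h|_3^3=\iint K\big(V(y)\Psi(p,q)+V(x)\Psi(q,p)\big),\qquad\Psi(p,q)=2p|p|q-|p|^3-pq|q| .
\]
If $pq\ge0$, then $\Psi(p,q)=-|p|(p-q)^2\le0$. Otherwise, by symmetry and homogeneity, we may take $q=-1$ and $0<p\le1$. Then $\Psi(q,p)=p^2-2p-1<0$ and $V(x)\ge V(y)/12$. So the bracket is at most $-V(y)/12$ times
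\[
12p^3+23p^2-10p+1=12p\big(p-\tfrac15\big)^2+\big(27.8\,p^2-10.48\,p+1\big).
\]
This is positive, because the last quadratic has negative discriminant. Since $|h(t)|_3\to0$ as $t\to0$, we get $h=0$.

\step{Step 7: Convergence.} In both cases, Remark \ref{r:abs} identifies the solution with the one that has data $|u_0|$. By uniqueness and Theorem \ref{t:exist}, the whole family $u^\delta$ tends to $U$ in $L^2_{loc}([0,\infty);L^2)$. By \eqref{e:bv}, $\int\f u^\delta(t')\ge\int\f u^\delta(t)-C(t'-t)^{1/2}$ for $t<t'$ and $\f\ge0$. Averaging over short intervals on either side of a given $t>0$ gives $u^\delta(t)\rightharpoonup U(t)$. The norms converge, so the convergence is strong.
\end{proof}

\begin{remark}
Under the assumptions of (iii), the momentum law for \eqref{e:approx} gives
\[
\lim_{t\to0}\lim_{\delta\to0}\frac12\int_0^t\iint K_\delta\big(u^\delta(y)-u^\delta(x)\big)^2=2\int(u_0)_- .
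\]
So the $\dot H^{1/2}$ norm concentrates at $t=0$ whenever $u_0$ has a negative part. For positive data, such a concentration was excluded in \cite{isv}.
\end{remark}

\section{Perspectives}

Some assumption on $\mathcal A(u_0)$ is needed for uniqueness. If $u_0$ is analytic and takes a negative value, then its local classical solution and the solution with data $|u_0|$ are distinct entropy solutions. Theorems \ref{t:pos} and \ref{t:reg} describe all their continuations, but we do not know whether \eqref{e:approx} selects one. Nor do we know whether $-M$ can be connected to $M$ by a solution that is smooth everywhere.

Applied to positive data, Theorem \ref{t:flip}(iii) proves the uniqueness of weak solutions conjectured in \cite{isv} when $\sup u_0\le12\inf u_0$, with no continuity assumption. General bounded positive data are not covered. Finally, the bounds of Theorem \ref{t:pos} use only test functions that do not depend on $x$, and they hold for the limits of \eqref{e:approx} in every dimension. The local theory relies on $d\le3$ through \eqref{e:young} and Lemma \ref{l:dg}, and we leave it open for $d\ge4$.

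\end{document}
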